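# Halfspace Queries on Adversarial Data: A Minimax Estimation Perspective

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversary chooses a stream of $T$ hidden points in the grid $[N]^d$. A learner asks $k$ simultaneous halfspace queries about each point, and must finally report the fraction of the stream lying in every halfspace. Okoroafor, Gupta, Kleinberg, and Goh (SODA 2023) solved the case $d=k=1$, and left both $k>1$ and $d>1$ open. We settle both questions. For every fixed $d$, up to factors polylogarithmic in $N$ and $T$, the minimax uniform error on a sufficiently fine grid is:

- $T^{-1/(d+2)}$ with one halfspace query per point.
- $(k^dT)^{-1/(d+1)}$ with $k$ halfspace queries per point, for $2\le k\lesssim T$.
- $T^{-1/3}$ with one query per point, if orthants replace halfspaces.

The upper bounds hold against adaptive adversaries, and the lower bounds hold for i.i.d. streams. The main tool comes from repeated bilateral trade: an unobservable quantity is decomposed into an integral of yes/no questions.

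## 1 Introduction

Many data sets can only be seen through comparisons. A seller of $d$ goods never sees the vector $x$ of a customer's values. She offers a bundle $w$ at a price $p$, and learns whether $\langle w,x\rangle>p$. Negative entries of $w$ describe goods that the customer gives in exchange. Each customer appears once, and the population may change in reaction to earlier offers. Afterwards, the seller would like to know how many of these customers would have accepted *each* possible offer.

For a single good, this is the estimation of an empirical distribution function from threshold queries, studied by Meister and Nietert [MN21]. Okoroafor et al. [OGKG23] showed that $\widetilde O(\varepsilon^{-3}\log N)$ adversarial points of $[N]$, with one query each, suffice for accuracy $\varepsilon$. Their Section 7 leaves open the sample complexity with $k>1$ simultaneous queries. It also proposes the problem with vector-valued points and halfspace queries.

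We study the common generalization. The hidden points are $x_1,\dots,x_T\in[N]^d$, and $F_T(h)$ is the fraction of them in the halfspace $h$. The learner outputs $\widehat F$, and its *error* is
$$\mathcal E_T:=\mathbb E\Big[\sup_h\big|\widehat F(h)-F_T(h)\big|\Big].$$
Querying uniformly random halfspaces of the grid gives a bound polynomial in $N$. The goal is a polylogarithmic dependence on $N$ together with the right power of $T$. There are two feedback regimes.

- *One query.* The learner receives one bit per point. In particular, it never sees whether two halfspaces disagree on a point.
- *Several queries.* The learner commits to $k\ge2$ halfspaces and then receives all $k$ answers.

### 1.1 Overview of our Results

Table 1 summarizes the rates.

| | One halfspace query | $k\ge 2$ halfspace queries | One orthant query |
|---|---|---|---|
| **Error** | $T^{-1/(d+2)}$ | $(k^dT)^{-1/(d+1)}$ | $T^{-1/3}$ |
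| **Points for error $\varepsilon$** | $\varepsilon^{-(d+2)}$ | $\varepsilon^{-(d+1)}k^{-d}$ | $\varepsilon^{-3}$ |
| **Upper bound (adv)** | Thm 1 | Thms 3, 4 | Thm 6 |
| **Lower bound (iid)** | Thm 2 | Thm 5 | Thm 2 with $d=1$ |

*Table 1. Minimax rates for fixed $d$, up to polylogarithmic factors. The lower bounds need $T\gtrsim k$ and $N\gtrsim1/\varepsilon$.*

- With one query, we determine the rate in every dimension. For $d\ge2$, we know of no earlier bound polylogarithmic in $N$, even for i.i.d. points.
- With several queries, we determine the whole trade-off in $k$. The second query saves a factor $1/\varepsilon$ in the number of points, and further queries save a factor of order $k^d$. For $d=1$, the answer to the question of [OGKG23] is $\widetilde\Theta\big(1/(k\varepsilon^2)\big)$ for $2\le k\lesssim 1/\varepsilon$.
- For orthants, we extend the dimension-free exponent of Castiglioni, Lunghi, and Marchesi [CLM26] from i.i.d. to adversarial streams.

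These results concern information. We make no claim about running time, and we do not optimize the logarithms.

### 1.2 Technical Challenges

**One query.** The natural plan is to group similar halfspaces and query one representative per group. The adversary can then place its points where a halfspace and its representative disagree. The learner must measure this disagreement and regroup accordingly.

On the line, the disagreement of two thresholds is the difference of their indicators, so one random query estimates it. In the plane, two halfplanes disagree on a double wedge, and the two sides cancel in the difference. Indeed, an equal mixture of two points symmetric about the apex gives a fair coin on almost every line through the apex.

Cesa-Bianchi et al. [CCCFL21] met a similar obstacle in bilateral trade, where the gain from trade is invisible at the posted price. They wrote it as an integral of yes/no questions about other prices, and sampled those questions in a scouting phase. We do the same for an upper bound on the disagreement (Lemma 3). Our questions tilt the representative by Cauchy noise and shift it by a random amount spread over all scales.

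**Several queries.** Two queries reveal a disagreement directly, which allows chaining. Repeating this $k/2$ times gains only a factor $k$. To gain $k^d$, we use intersections of $d$ thin slabs. Each point has $d$ *anchor* hyperplanes whose slabs locate it relative to all the other hyperplanes in a given list. The anchors depend on the hidden point, so we average over them with a smooth partition of unity.

**Lower bound techniques.** We hide a thin oscillating slab in the uniform distribution. One Fourier estimate controls the information in any cell of the queries, and gives both lower bounds.

### 1.3 Further Related Work

Threshold feedback has long been studied in posted pricing [KL03] and noisy binary search [KK07]. The closest works are [OGKG23], for adversarial points on the line, and [CLM26], for i.i.d. points and orthants. Dai, Lin, and Slivkins [DLS26] study the power of a second choice in dynamic pricing. In econometrics, halfspace feedback is the binary choice model with random coefficients. Gautier and Kitamura [GK13] estimate smooth densities in that model from passive i.i.d. data.

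Our proofs borrow several ideas besides the decomposition of [CCCFL21]. Using exponential weights over thresholds to direct the queries is due to [OGKG23]. Grouping by a random sample, and chaining, follow Dudley [Dud78]. Passing from average to worst-case crossing bounds is the duality behind [CW89]. Maximum-determinant bases are the barycentric spanners of [AK04], and Cauchy projections are familiar from sketching [Ind06]. Inferring many signs from a few answers is the theme of [KLMZ17], and our exchangeability bound is Clarkson's sampling argument [Cla95]. The lower bound combines ridgelets [Can99] with chi-square contraction [ACT20].

## 2 The Halfspace Query learning protocol

Let $X:=[N]^d$ and $N,T\ge2$. The letters $C,c$ denote positive constants that depend only on $d$ and may change between occurrences. We identify an affine function $h$ with the halfspace $\{h>0\}$, and write $f(h,x):=\mathbb I\{h(x)>0\}$.

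> **Learning Protocol.** For $t=1,\dots,T$:
> 1. a hidden point $x_t\in X$ is generated;
> 2. the learner picks at most $k$ affine functions $g$;
> 3. the learner observes $f(g,x_t)$ for each of them.
>
> The learner then outputs an estimate $\widehat F$ of $F_T:=\frac1T\sum_t f(\cdot,x_t)$.

### 2.1 Environment

**Adversarial (adv):** $x_t$ may depend on everything that happened before round $t$, but not on the learner's randomness in round $t$.

**Stochastic (iid):** the points are drawn independently from an unknown distribution on $X$.

### 2.2 Groups of Halfspaces

We use the standard *cell bound*: $m$ affine functions on $\mathbb R^d$ produce at most $(m+1)^d$ different vectors of answers. The next two lemmas are proved in Appendix A.

**Lemma 1 (Normal form).** *Let $\Lambda:=(d+1)!\,N^d$, $W:=(d+1)N\Lambda$, and $L:=1+\ln W=\Theta(\log N)$. There is a set $H$ of affine functions representing all halfspaces of $X$, with $\ln(2|H|)\le CL$, such that every $h\in H$ has a coefficient vector of sup-norm $\Lambda$ and satisfies $1\le|h(x)|\le W$ on $X$.*

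For $h,h'\in H$, define
$$D(h,h',x):=\min\Big\{1,\frac{|h'(x)-h(x)|}{|h(x)|}\Big\}.$$
This equals $1$ whenever $f(h,x)\ne f(h',x)$.

**Lemma 2 (Grouping).** *For every distribution $\mu$ on $X$ and integer $m\ge1$, the set $H$ can be partitioned into at most $Cm^d$ groups so that $\mathbb E_{x\sim\mu}D(h,h',x)\le CL^2/m$ whenever $h,h'$ share a group.*

For each nonempty $\Gamma\subseteq H$, fix a *center* $h_0\in\Gamma$. Among the vectors $h-h_0$ with $h\in\Gamma$, fix a basis $g_i=h_i-h_0$ of their span with largest absolute determinant. This *frame* has at most $d+1$ elements. By Cramer's rule, every $h\in\Gamma$ equals $h_0+\sum_ic_ig_i$ with $|c_i|\le1$. Hence
$$h\in\Gamma\ \text{ and }\ f(h,x)\ne f(h_0,x)\quad\Longrightarrow\quad\sum_i|g_i(x)|>|h_0(x)|.\tag{1}$$

We remove $\mu$ from Lemma 2 with the minimax theorem for finite games, in the following form.

**(M)** *Let $\mathrm{cost}(P,h,x)$ be defined for $P$ in a finite set. Suppose that for every $\mu$, some $P$ has $\mathbb E_{x\sim\mu}\,\mathrm{cost}(P,h,x)\le\delta$ for all $h$. Then for every distribution $\pi$ on $H$, there is a random $P$ with $\mathbb E_P\,\mathbb E_{h\sim\pi}\,\mathrm{cost}(P,h,x)\le\delta$ for all $x$.*

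## 3 The Decomposition Lemma

This section constructs a function that dominates every disagreement inside a group, is small on average, and is an integral of single yes/no questions. Let $M:=2(4d+6)^2W^2$ and
$$\varphi(v):=\frac12\ln\frac{v^2+1}{v^2+M^2}.$$
The function $\varphi$ vanishes at $\pm\infty$, its derivative has the sign of $v$, and $\int|\varphi'|=2\ln M$.

**Lemma 3 (Decomposition lemma).** *Let $\Gamma\subseteq H$ have center $h_0$ and frame $g_i=h_i-h_0$. Draw independently standard Cauchy variables $Z_i$, a uniform $\tau\in\{1,2\}$, and $\Theta$ with density $|\varphi'|/(2\ln M)$. Define*
$$\beta_\Gamma(x):=48\ln M\cdot\mathbb E\Big[(-1)^\tau\operatorname{sgn}(\Theta)\;\mathbb I\Big\{h_0(x)+\tau\sum_iZ_ig_i(x)>\Theta\Big\}\Big].\tag{2}$$
*Then, for all $x\in X$ and $h\in\Gamma$,*
$$|f(h,x)-f(h_0,x)|\;\le\;\beta_\Gamma(x)\;\le\;12\sum_iD(h_0,h_i,x).\tag{3}$$

The indicator in (2) is one halfspace query, which we call the *scouting query* of $\Gamma$. The proof is in Appendix A.

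## 4 Scouting Weights: from One Round to $T$ Rounds

All our upper bounds use the same algorithm. Its input is a one-round *scheme*. Given a distribution $\pi$ on $H$, a scheme draws the queries and turns the answers into numbers $\hat f(h)$ and $\hat b(h)$ for all $h\in H$. The first estimates $f(h,x)$, and the second accounts for the error of that estimate.

> **Algorithm 1: Scouting Weights.** Input: a scheme and $\eta>0$. For $t=1,\dots,T$:
> 1. let $\pi_t(h)\propto\exp\big(\eta\sum_{s<t}\hat b_s(h)\big)$;
> 2. run the scheme on $\pi_t$ with fresh randomness, obtaining $\hat f_t$ and $\hat b_t$.
>
> Output $\widehat F:=\frac1T\sum_t\hat f_t$.

**Lemma 4.** *Suppose that for all $\pi$, $x\in X$, $h\in H$, and $\sigma=\pm1$,*
$$\mathbb E\,e^{\eta\left(\sigma(\hat f(h)-f(h,x))-\hat b(h)\right)}\le1,\qquad\mathbb E\sum_{h'}\pi(h')\,e^{\eta\hat b(h')}\le e^{\eta\varepsilon}.\tag{4}$$
*Then Scouting Weights has $\mathcal E_T\le\varepsilon+CL/(\eta T)$ in the adversarial setting.*

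*Proof.* Let
$$\Phi:=\sum_he^{\eta\sum_t\hat b_t(h)},\qquad\Psi:=\sum_{h,\sigma}e^{\eta\sum_t\left(\sigma(\hat f_t(h)-f(h,x_t))-\hat b_t(h)\right)}.$$
Round $t$ multiplies the running value of $\Phi$ by $\sum_h\pi_t(h)e^{\eta\hat b_t(h)}$. Applying (4) conditionally on the past and on $x_t$ gives $\mathbb E\Phi\le|H|e^{\eta\varepsilon T}$ and $\mathbb E\Psi\le2|H|$. Moreover, $\eta T\max_h|\widehat F(h)-F_T(h)|\le\ln\Phi+\ln\Psi$. Jensen's inequality concludes the proof. ∎

For one query, the following consequence is enough.

**Lemma 5.** *Let $V\ge1$. Suppose that for every $\pi$, one round of queries yields $\hat f(h)$ and $\hat v(h)$ whose absolute values and second moments are at most $V$, and that for all $x$ and $h$,*
$$|\mathbb E\hat f(h)-f(h,x)|\le\mathbb E\hat v(h),\qquad\sum_{h'}\pi(h')\,\mathbb E\hat v(h')\le\delta.$$
*Then error $\delta+C\sqrt{VL/T}$ is achievable in the adversarial setting.*

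*Proof.* We may assume $VL\le T$. Take $\eta:=\frac13\sqrt{L/(VT)}\le\frac1{3V}$ and $\hat b:=\hat v+9\eta V$. The variable $Y:=\sigma(\hat f-f)-\hat v$ satisfies $\mathbb EY\le0$, $|\eta Y|\le1$, and $\mathbb EY^2\le9V$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we get $\mathbb Ee^{\eta Y}\le e^{9\eta^2V}$, which is the first condition in (4). The same inequality gives the second with $\varepsilon=\delta+10\eta V$. Apply Lemma 4. ∎

## 5 One-Query Setting

### 5.1 Scouting with Cauchy Noise

The scheme divides its rounds between the centers of the groups and their scouting queries.

**Theorem 1.** *In the adversarial setting with $k=1$, Scouting Weights achieves*
$$\mathcal E_T\le C(\log N)^2\,T^{-1/(d+2)}.$$

*Proof.* Let $m:=\lceil T^{1/(d+2)}\rceil$. Given a partition of $H$, write $\Gamma(h)$ for the group of $h$. By Lemma 2 and the upper bound in (3), each $\mu$ admits a partition into at most $Cm^d$ groups with $\mathbb E_{x\sim\mu}\beta_{\Gamma(h)}(x)\le\delta:=CL^2/m$ for all $h$. By (M), each $\pi$ admits a random partition of that size with
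$$\mathbb E\sum_h\pi(h)\beta_{\Gamma(h)}(x)\le\delta\qquad\text{for all }x\in X.$$

Draw this partition, let $r$ be its number of groups, and pick a group $\Gamma$ uniformly. Then do one of the following, each with probability $1/2$.

- Query the center $h_0$ of $\Gamma$, and set $\hat f(h):=2r\,f(h_0,x)$ for $h\in\Gamma$.
- Ask the scouting query of $\Gamma$, with answer $y\in\{0,1\}$. Set $\hat v(h):=2r\cdot48\ln M\cdot(-1)^\tau\operatorname{sgn}(\Theta)\,y$ for $h\in\Gamma$.

All other values are zero. Given the partition, $\hat f(h)$ has mean $f(h_0,x)$, where $h_0$ is the center of $\Gamma(h)$, and $\hat v(h)$ has mean $\beta_{\Gamma(h)}(x)$. By the lower bound in (3), Lemma 5 applies with $V=Cm^dL^2$. The error is at most $CL^2/m+C\sqrt{m^dL^3/T}$, which gives the claim. ∎

### 5.2 $T^{-1/(d+2)}$ Lower Bound (iid)

The exponent cannot be improved, even for i.i.d. points.

**Theorem 2.** *Let $k=1$, $T\ge C$, and $N\ge CT^{1/(d+2)}$. Every learner has $\mathcal E_T\ge c\,T^{-1/(d+2)}$ on some i.i.d. stream.*

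There are about $\varepsilon^{-d}$ essentially different slabs of width $\varepsilon$. One query probes about one of them, and gains information of order $\varepsilon^2$ about it. The full proof is in Appendix B.

## 6 Multi-Query Setting

### 6.1 Designs

With several queries, the learner can test membership in small sets, and such tests have small variance. A *design* is a finite family of *tests* $e$. Each test has a set $Q_e\subseteq X$, a weight $\omega_e\in(0,1]$, and coefficients $c_e(h)\in\mathbb R$ and $b_e(h)\ge0$. Coefficients that we do not specify are zero.

A design also prescribes a joint random choice of at most $k$ queries and a set $E$ of tests. The answers must determine $\chi_e:=\mathbb I\{x\in Q_e\}$ for every $e\in E$. Let $p_e:=\mathbb P(e\in E)$.

**Lemma 6.** *Let $q\in(0,1]$ and $G\ge1$. Suppose that every $\pi$ admits a random design, always satisfying $p_e\ge\min\{1,q/\omega_e\}$, such that for all $x$:*

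1. *$|f(h,x)-\sum_ec_e(h)\chi_e|\le\sum_eb_e(h)\chi_e$ for every $h$;*
2. *$\sum_e(|c_e(h)|+b_e(h))\chi_e\le G$ for every $h$;*
3. *$v(h,x):=\sum_e(b_e(h)+\omega_e|c_e(h)|)\chi_e$ has mean at most $\delta$ over the design and $h\sim\pi$.*

*Then error $4\delta+CGL/(qT)$ is achievable in the adversarial setting.*

*Proof.* Condition on the design and drop $h$ from the notation. Set $\eta:=q/(8G)$ and
$$\hat f:=\sum_{e\in E}\frac{c_e\chi_e}{p_e},\qquad\hat b:=2\sum_{e\in E}\frac{(b_e+\omega_e|c_e|)\chi_e}{p_e}.$$
Since $p_e\ge q$, we have $|\hat f-\mathbb E\hat f|\le G/q$ and $0\le\eta\hat b\le1/4$. Also $\mathbb E\hat b=2v$. The triangle inequality for standard deviations and Cauchy–Schwarz give
$$\operatorname{Var}\hat f\le G\sum_e|c_e|\chi_e\frac{1-p_e}{p_e}\le\frac Gq\sum_e\omega_e|c_e|\chi_e.$$
Therefore
$$\mathbb Ee^{2\eta\sigma(\hat f-f)}\le\exp\big(2\eta|\mathbb E\hat f-f|+4\eta^2\operatorname{Var}\hat f\big)\le e^{2\eta v}.$$
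As $e^{-z}\le1-z/2$ on $[0,1]$, we also have $\mathbb Ee^{-2\eta\hat b}\le e^{-2\eta v}$. Cauchy–Schwarz now gives the first condition in (4). The second holds with $\varepsilon=4\delta$, because $e^{\eta\hat b}\le1+2\eta\hat b$. Apply Lemma 4. ∎

### 6.2 Two Queries: Chaining the Centers

**Theorem 3.** *In the adversarial setting with $k=2$, Scouting Weights achieves*
$$\mathcal E_T\le C\log^3(NT)\,T^{-1/(d+1)}.$$

*Proof.* Let $J:=\lceil(\log_2T)/(d+1)\rceil$ and fix $\mu$. For $j=1,\dots,J$, let $\mathcal P_j$ be the partition of Lemma 2 with $m=2^j$. The *parent* of a center of $\mathcal P_j$ is the center of its group in $\mathcal P_{j-1}$, or the empty halfspace if $j=1$. The *chain* of $h$ starts at its center in $\mathcal P_J$ and follows parents. We use $J+1$ levels of query pairs.

- At level $j\le J$, pair each center $h'$ of $\mathcal P_j$ with its parent $h''$. This gives the tests $h'\setminus h''$ and $h''\setminus h'$, of weight $2^{j-J}$. They have $c_e(h)=+1$ and $c_e(h)=-1$, respectively, if the chain of $h$ visits $h'$ at level $j$.
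- At the last level, for each $\Gamma\in\mathcal P_J$ and each element $g_i$ of its frame, take the pair $h_0\pm(d+1)g_i$. The test is their symmetric difference. It has weight $1$ and $b_e(h)=\mathbb I\{h\in\Gamma\}$.

Pick a level uniformly, and then one of its pairs uniformly, if it has any. Level $j$ has at most $C2^{jd}$ pairs, and the last level has at most $C2^{Jd}$. Hence $p_e\ge q/\omega_e$ with $q:=1/(CJ2^{Jd})$.

The sum $\sum_ec_e(h)\chi_e$ telescopes to $f(h_0,x)$, where $h_0$ is the center of $h$ in $\mathcal P_J$. If this differs from $f(h,x)$, then (1) gives $(d+1)|g_i(x)|>|h_0(x)|$ for some $i$, so $x$ lies in the corresponding last-level test. This proves condition 1. Condition 2 holds with $G=J+d+1$.

By Lemma 2, a test at level $j$ has $\mu$-mass at most $CL^22^{-j}$; this is trivial for $j=1$. On a last-level test we have $D(h_0,h_i,x)\ge1/(d+1)$, so its mass is at most $CL^22^{-J}$. Thus $\mathbb E_{x\sim\mu}v(h,x)\le\delta:=CJL^22^{-J}$ for every $h$, and (M) gives condition 3.

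Lemma 6 bounds the error by $CJL^22^{-J}+CJ^2L2^{Jd}/T$. ∎

### 6.3 Many Queries: Anchored Boxes

We now decompose $f$ into indicators of intersections of $d$ slabs. Fix $\pi$ and $J\ge1$. Draw $2^J$ functions independently from $\pi$. For $0\le j\le J$, let $\mathcal G_j$ be the list formed by the $d$ coordinate functions and the first $2^j$ draws. Every $g$ in these lists satisfies $1\le|g|\le W$ on $X$. Put
$$\gamma:=\lceil d\log_2(d+2^J)\rceil+1,\qquad s_i:=\frac{2^{-i}}{100d^2\gamma}.$$

**Boxes.** An *$i$-slab* of $g$ is the set of points of $X$ with given values of $\operatorname{sgn}g(x)$ and $\lfloor(\ln|g(x)|)/s_i\rfloor$. Two queries decide membership in a slab. Let $B$ be a set of $d$ entries of $\mathcal G_j$. A *$(B,i)$-box* is a nonempty intersection of $i$-slabs, one for each $g\in B$. These boxes partition $X$, and the partition is refined as $i$ grows.

**Anchors.** For fixed $j$, with $B$ ranging over the sets of $d$ entries of $\mathcal G_j$, let
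$$\Delta_B(x):=\frac{|\det(\nabla g)_{g\in B}|}{\prod_{g\in B}|g(x)|},\qquad w_B:=\frac{\Delta_B^\gamma}{\sum_{B'}\Delta_{B'}^\gamma},\qquad\bar w_B:=\frac{(w_B-2^{-\gamma})_+}{\sum_{B'}(w_{B'}-2^{-\gamma})_+}.$$
There are at most $2^{\gamma-1}$ sets $B$, so the last denominator lies in $[1/2,1]$. Hence $\sum_Bw_B=\sum_B\bar w_B=1$ and $\bar w_B\le2w_B$.

**Smoothed answers.** Define the polytope and the relative margin
$$K_j(x):=\{z\in\mathbb R^d:|\langle\nabla g,z\rangle|\le|g(x)|\ \text{ for all }g\in\mathcal G_j\},\qquad t_j(h,x):=\frac{h(x)}{\max_{z\in K_j(x)}\langle\nabla h,z\rangle},$$
with $t_j=\pm\infty$ if $h$ is constant. Note that $|t_j|$ is nondecreasing in $j$. For $0\le j<J$, let $A_j$ be $2d\,t_j$ clipped to $[0,1]$, and let $n_j:=\mathbb I\{|t_j|<1/d\}$. Set $A_{-1}:=0$, $A_J:=f$, and $n_{-1}:=1$. Then
$$f=\sum_{j=0}^J\sum_{B\subseteq\mathcal G_j}\phi_{j,B},\qquad\phi_{j,B}(h,x):=\bar w_B(x)\big(A_j(h,x)-A_{j-1}(h,x)\big),\tag{5}$$
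where the weights in $\phi_{j,B}$ are those of level $j$.

**Lemma 7.** *Let $i,j\ge0$ with $i+j\le J$, and let $x\in X$.*

*(a) The mean of $n_{j-1}(h,x)$ over the lists and $h\sim\pi$ is at most $2d\,2^{-j}$.*

*(b) If $y$ lies in the $(B,i)$-box of $x$, then for every $h$,*
$$|\phi_{j,B}(h,x)|\le2\,w_B(x)\,n_{j-1}(h,x),\qquad|\phi_{j,B}(h,y)-\phi_{j,B}(h,x)|\le6\cdot2^{-i}\,w_B(x)\,n_{j-1}(h,x).$$

*Proof.* (a) Assume $j\ge1$, and let $B\subseteq\mathcal G_{j-1}$ maximize $\Delta_B(x)$. Write
$$\frac{\nabla h}{|h(x)|}=\sum_{g\in B}c_g\frac{\nabla g}{|g(x)|}.$$
If all $|c_g|\le1$, then $|t_{j-1}(h,x)|\ge1/d$. So if $n_{j-1}=1$, some $|c_g|$ exceeds $1$, and adding $h$ to the list strictly increases $\max_B\Delta_B(x)$.

The $2^{j-1}$ draws and $h$ are exchangeable. At most $d$ of them have the property that their removal strictly decreases the maximum. The probability is therefore at most $d/(2^{j-1}+1)$.

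(b) If $n_{j-1}(h,x)=0$, then $A_j(h,x)=A_{j-1}(h,x)=f(h,x)$. This gives the first bound.

For the second, we may assume that $\bar w_B$ is positive at $x$ or at $y$. If it is positive at $x$, then $\Delta_B(x)>\frac12\max_{B'}\Delta_{B'}(x)$. By Cramer's rule, each $\nabla g/|g(x)|$ with $g\in\mathcal G_j$ is a combination of the corresponding vectors of $B$, with coefficients at most $2$ in absolute value. Hence $|g(y)/g(x)-1|\le2d(e^{s_i}-1)\le4ds_i$, and
$$e^{-s}\le\frac{g(y)}{g(x)}\le e^{s}\quad\text{for all }g\in\mathcal G_j,\qquad\text{where }s:=8ds_i\le\frac{2^{-i}}{25d}.\tag{6}$$
This conclusion is symmetric in $x$ and $y$, so it holds in both cases.

By (6), every $w_{B'}$ changes by a factor at most $e^{2d\gamma s}=e^{0.16\cdot2^{-i}}$. Thus $|w_{B'}(y)-w_{B'}(x)|\le0.2\cdot2^{-i}w_{B'}(x)$. The denominator of $\bar w_B$ changes by at most $0.2\cdot2^{-i}$ and is at least $1/2$. It follows that
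$$|\bar w_B(y)-\bar w_B(x)|\le2\cdot2^{-i}w_B(x).\tag{7}$$

Next take $l\in\{j-1,j\}$ with $0\le l<J$. By (6), we have $y-x\in2sK_l(x)$ and $e^{-s}K_l(x)\subseteq K_l(y)\subseteq e^sK_l(x)$. Hence
$$t_l(h,y)=\kappa\,\big(t_l(h,x)+\xi\big)\qquad\text{with }|\xi|\le2s,\ |\ln\kappa|\le s.$$
There are two cases.

- If $n_l(h,x)=0$, then $t_l(h,y)$ has the sign of $t_l(h,x)$ and absolute value at least $1/(2d)$. So $A_l(h,y)=A_l(h,x)=f(h,x)=f(h,y)$.
- Otherwise $|t_l(h,y)-t_l(h,x)|\le5s$, so $|A_l(h,y)-A_l(h,x)|\le10ds\le2^{-i}$.

If $n_{j-1}(h,x)=0$, the first case shows that $\phi_{j,B}$ vanishes at both points. If $n_{j-1}(h,x)=1$, then $A_j-A_{j-1}$ changes by at most $2\cdot2^{-i}$. For $j=J$ this is trivial, because then $i=0$. Combining this with (7), $\bar w_B\le2w_B$, and $|A_j-A_{j-1}|\le1$ proves the claim. ∎

**Theorem 4.** *In the adversarial setting with $2\le k\le T$, Scouting Weights achieves*
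$$\mathcal E_T\le C\log^{4d+2}(NT)\,(k^dT)^{-1/(d+1)}.$$

*Proof.* Let $J:=\lceil\log_2(k^dT)/(d+1)\rceil=O(\log T)$ and $k':=\lfloor k/(2d(J+1)^2)\rfloor$. If $k'=0$, then $k=O(\log^2T)$ and Theorem 3 suffices. Assume $k'\ge1$.

*The tests.* There is one test for each $(j,i,B,Q)$, where $i+j\le J$, $B\subseteq\mathcal G_j$, and $Q$ is a $(B,i)$-box. Its weight is $\omega_e:=2^{i+j-J}$. Fix a point $y_Q$ in every box, and let $Q'$ be the $(B,i-1)$-box containing $Q$. Set
$$c_e(h):=\phi_{j,B}(h,y_Q)-\phi_{j,B}(h,y_{Q'}),$$
omitting the second term when $i=0$. When $i+j=J$, also set
$$b_e(h):=\max_{y\in Q}|\phi_{j,B}(h,y)-\phi_{j,B}(h,y_Q)|.$$

Condition 1 of Lemma 6 follows from (5) by telescoping over $i$. By Lemma 7(b), a test containing $x$ satisfies
$$|c_e(h)|+b_e(h)\le30\cdot2^{-i}\,w_B(x)\,n_{j-1}(h,x).$$
Summing over $B$, $i$, and $j$ gives condition 2 with $G=60(J+1)$. Since $b_e\ne0$ only when $\omega_e=1$, it also gives
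$$v(h,x)\le30(J+1)\sum_{j=0}^J2^{j-J}n_{j-1}(h,x).$$
By Lemma 7(a), condition 3 holds with $\delta=CJ^22^{-J}$.

*The queries.* For each $(j,i)$, list the $i$-slabs of the entries of $\mathcal G_j$. There are at most $R\,2^{i+j}$ of them, where $R:=4(d+1)L/s_0\le CLJ$. Draw $d$ independent uniform subsets of $k'$ slabs each, taking all slabs if there are fewer than $k'$. Test membership in every drawn slab. Over all $(j,i)$, this uses at most $2dk'(J+1)^2\le k$ queries.

Put a test in $E$ if, for each $l\le d$, its $l$-th slab belongs to the $l$-th subset. Then
$$p_e\ge\min\Big\{1,\frac{k'}{R\,2^{i+j}}\Big\}^d\ge\min\Big\{1,\frac q{\omega_e}\Big\},\qquad\text{where }q:=\min\Big\{1,\frac{k'}{R\,2^J}\Big\}^d.$$

Lemma 6 bounds the error by
$$CJ^22^{-J}+\frac{CJL}T\Big(1+(LJ^3)^d\,\frac{2^{Jd}}{k^d}\Big).$$
Since $k\le T$ and $2^{J(d+1)}=\Theta(k^dT)$, the claim follows. ∎

### 6.4 $(k^dT)^{-1/(d+1)}$ Lower Bound (iid)

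**Theorem 5.** *Let $k\ge2$, $T\ge Ck$, and $N\ge C(k^dT)^{1/(d+1)}$. Every learner has $\mathcal E_T\ge c\,(k^dT)^{-1/(d+1)}$ on some i.i.d. stream.*

The construction is that of Theorem 2. The queries now create $O(k^d)$ cells, and each cell carries information $O(\varepsilon^{d+1})$ about a random slab. The full proof is in Appendix B.

## 7 Learning with Orthants

The dependence of the exponent on $d$ is caused by halfspaces, and not by the adversary. In this section only, both the queries and the targets are orthants, so that $f(h,x)=\mathbb I\{x\le h\}$ coordinatewise.

**Theorem 6.** *In the adversarial setting with one orthant query per point, Scouting Weights achieves $\mathcal E_T\le C(\log N)^{d+1/2}\,T^{-1/3}$.*

*Proof.* We may assume that $N$ is a power of two. Each point lies in $G:=(1+\log_2N)^d$ *dyadic boxes*, that is, products of dyadic intervals. Obtain $Q^-$ and $Q^+$ from a dyadic box $Q$ by replacing every non-singleton side by its lower and upper half, respectively. Then
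$$f(h,x)=\sum_Q\mathbb I\{x\in Q^-\}\,\mathbb I\{h\in Q^+\},$$
and only the smallest dyadic box containing $x$ and $h$ can contribute.

Given $\pi$, call $Q$ *heavy* if $\pi(Q)\ge\tau:=T^{-1/3}$, and *light* otherwise. There are at most $G/\tau$ heavy boxes. Every inclusion-maximal light box is half of a heavy box, so there are at most $2dG/\tau$ of these. Restricting the sum to heavy boxes changes it by at most
$$v(h,x):=\sum_{Q\text{ maximal light}}\mathbb I\{x\in Q\}\,\mathbb I\{h\in Q\},$$
and $\mathbb E_{h\sim\pi}v(h,x)\le G\tau$ for every $x$.

The indicator of a box is a signed sum of $2^d$ orthant indicators. Expanding the restricted sum and $v$ in this way gives $n\le CG/\tau$ terms. At most $2^dG$ of them involve any given $h$. Query a uniformly random term and multiply it by $n$. This estimates both sums without bias, with absolute values and second moments at most $V:=2^dGn$. Lemma 5, whose proof uses only $\ln(2|H|)\le CL$, bounds the error by $G\tau+CG\sqrt{L/(\tau T)}$. ∎

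Placing all points on one axis-parallel line and applying Theorem 2 with $d=1$ shows that the exponent is optimal.

## 8 Conclusions

We determined the minimax rates for estimating all halfspace masses of a stream from $k$ halfspace queries per point. In every regime considered, adaptive adversaries cost only polylogarithmic factors over i.i.d. data. Three questions remain: the exact powers of $\log N$, the behavior when $d$ grows, and whether these rates can be attained in time polylogarithmic in $N$.

## A Missing Details of Sections 2 and 3

*Proof of Lemma 1.* Let $A\subseteq X$ be cut out by a halfspace. The affine functions with $h\ge1$ on $A$ and $h\le-1$ on $X\setminus A$ form a nonempty polyhedron. It contains no line, since $X$ affinely spans $\mathbb R^d$, so it has a vertex. By Cramer's rule, each coefficient of the vertex is a determinant of absolute value at most $\Lambda$ divided by a nonzero integer. Scale the vertex up until its sup-norm is $\Lambda$. Then $1\le|h|\le W$ on $X$.

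Keep one such function for each $A$. The cell bound in the coefficient space gives $|H|\le(N^d+1)^{d+1}$. ∎

*Proof of Lemma 2.* Let $\lambda(u):=u$ for $|u|\le1$, and $\lambda(u):=\operatorname{sgn}(u)(1+\ln|u|)$ otherwise. This is an increasing bijection of $\mathbb R$ that maps $[-W,W]$ onto $[-L,L]$. We have
$$D(h,h',x)\le2\,\big|\lambda(h(x))-\lambda(h'(x))\big|.$$
Indeed, this is clear if the difference $z$ on the right exceeds $1$. Otherwise $h(x)$ and $h'(x)$ have the same sign, and $|h'(x)/h(x)-1|\le e^z-1\le2z$.

Draw $m$ independent pairs $(x,\theta)$, with $x\sim\mu$ and $\theta$ uniform on $[-L,L]$. Group the elements of $H$ by their $m$ bits $\mathbb I\{h(x)>\lambda^{-1}(\theta)\}$. Each bit is a halfspace in the coefficients of $h$. These coefficients lie on the $2(d+1)$ facets of a cube, each of dimension $d$. So there are at most $2(d+1)(m+1)^d$ groups.

One bit separates $h$ from $h'$ with probability $p=\mathbb E_\mu|\lambda(h(x))-\lambda(h'(x))|/(2L)$. If $p>2\ln|H|/m$, the two functions share a group with probability less than $|H|^{-2}$. By a union bound, some sample separates all such pairs. For this sample, functions in the same group satisfy $\mathbb E_\mu D\le8L\ln|H|/m$. ∎

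*Proof of Lemma 3.* Fix $x$, and put $u:=h_0(x)$ and $a:=\sum_i|g_i(x)|$. Then $1\le|u|\le W$ and $a\le2(d+1)W$. We start from the decomposition into yes/no questions
$$\varphi(v)=\int_{\mathbb R}\varphi'(\theta)\,\mathbb I\{v>\theta\}\,d\theta=2\ln M\cdot\mathbb E\big[\operatorname{sgn}(\Theta)\,\mathbb I\{v>\Theta\}\big].$$
By stability, $\sum_iZ_ig_i(x)$ has the law of $aZ$, with $Z$ standard Cauchy. Writing $U(s):=\mathbb E\varphi(u+sZ)$, we get
$$\beta_\Gamma(x)=12\big(U(2a)-U(a)\big).$$

To compute $U$, use
$$\int_0^\infty(e^{-\alpha t}-e^{-\alpha't})\cos(vt)\,\frac{dt}t=\frac12\ln\frac{v^2+\alpha'^2}{v^2+\alpha^2}\qquad(\alpha,\alpha'>0),$$
which follows by differentiating in $\alpha'$. For $(\alpha,\alpha')=(M,1)$, the right side is $\varphi(v)$. Since $\mathbb E\cos(t(u+sZ))=e^{-st}\cos(tu)$ for $s,t\ge0$, Fubini's theorem gives
$$U(s)=\frac12\ln\frac{u^2+(s+1)^2}{u^2+(s+M)^2},\qquad U'(s)=I(s)-\frac{s+M}{u^2+(s+M)^2},\qquad I(s):=\frac{s+1}{u^2+(s+1)^2}.$$
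For $0\le s\le2a$, we have $I(s)\ge1/((4d+6)^2W^2)=2/M$, while the subtracted term is at most $1/M$. Hence $I/2\le U'\le I$ on this range. In particular, $\beta_\Gamma(x)\ge0$.

If $f(h,x)\ne f(h_0,x)$, then $a>|u|\ge1$ by (1). On $[a,2a]$ we then have $I(s)\ge\frac1{2(s+1)}\ge\frac1{6a}$, so $\beta_\Gamma(x)\ge1$. This is the lower bound in (3).

For the upper bound we may assume $a>0$. On $[a,2a]$ we have $I(s)\le\min\{1/a,1/|u|\}$. Therefore
$$\beta_\Gamma(x)\le12\min\{1,a/|u|\}\le12\sum_iD(h_0,h_i,x).\qquad∎$$

## B Proofs of the Lower Bounds

We prove Theorems 2 and 5 together. Let $\rho:=T^{-1/(d+2)}$ if $k=1$, and $\rho:=(k^dT)^{-1/(d+1)}$ otherwise. Let $\varepsilon:=c_0\rho$, where $c_0\le1/(8(d+1))$ is a small constant fixed in Step 3. With $C$ large enough in the hypotheses, we have $N\ge16/\varepsilon$, and $\varepsilon T$ exceeds any prescribed constant.

**Step 1: the distributions.** Write $y=(y',y_d)\in[0,1)^d$. For $\theta=(a,b)\in\mathbb R^{d-1}\times\mathbb R$, let
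$$\ell_\theta(y):=y_d-\langle a,y'\rangle-b,\qquad\psi:=2^{-d}\sum_{i=0}^d(-1)^i\binom di\,\mathbb I_{[i,i+1)}.$$
Then $|\psi|\le1/2$ and $\int\psi=0$. Let $\Omega:=[0,\frac1{8d}]^{d-1}\times[\frac14,\frac12]$. For $\theta\in\Omega$, the function $\psi(\ell_\theta/\varepsilon)$ on the cube is supported where $\frac14\le y_d<\frac34$, and it integrates to zero on each vertical line. So $1+\psi(\ell_\theta/\varepsilon)$ is a density on the cube.

Define $P_\theta$ on $X$ as follows. With probability $1/2$, output a uniform vertex in $\{1,N\}^d$. Otherwise draw $y$ from this density and output $\lfloor Ny\rfloor+\mathbf 1$. Define $P_0$ in the same way from the uniform density.

For $A\subseteq X$, let $\tilde A\subseteq[0,1)^d$ be its preimage under the rounding, with volume $|\tilde A|$. Then
$$P_\theta(A)-P_0(A)=\tfrac12\nu_\theta(A),\qquad\nu_\theta(A):=\int_{\tilde A}\psi(\ell_\theta(y)/\varepsilon)\,dy,\qquad P_\theta(A)\ge\tfrac14|\tilde A|.$$

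**Step 2: a Fourier estimate.** We claim that every intersection $A$ of halfspaces satisfies
$$\int_{\mathbb R^d}\nu_\theta(A)^2\,d\theta\le C\varepsilon^{d+1}\min\{\varepsilon,|\tilde A|\}.\tag{8}$$
Let $g:=\mathbb I_{\tilde A}$ and $R_a(z):=\int g(y',z+\langle a,y'\rangle)\,dy'$. Then $\nu_{a,b}(A)=\int R_a(z)\psi((z-b)/\varepsilon)\,dz$. With Fourier kernel $e^{-2\pi i\omega z}$, we have $\widehat{R_a}(\omega)=\hat g(-\omega a,\omega)$. Plancherel's theorem in $b$, followed by the substitution $\xi=-\omega a$, gives
$$\int\nu_\theta(A)^2\,d\theta=\iint|\hat g(\xi,\omega)|^2\,\frac{\varepsilon^2|\hat\psi(\varepsilon\omega)|^2}{|\omega|^{d-1}}\,d\xi\,d\omega.$$
Since $\psi$ is $2^{-d}$ times a $d$-th difference of $\mathbb I_{[0,1)}$, we have $|\hat\psi(z)|^2\le|\sin\pi z|^{2d}\le(\pi|z|)^{d-1}\sin^2\pi z$. The integral is thus at most
$$\pi^{d-1}\varepsilon^{d+1}\iint|\hat g(\xi,\omega)|^2\sin^2(\pi\varepsilon\omega)\,d\xi\,d\omega=\frac{\pi^{d-1}}4\,\varepsilon^{d+1}\,\|g-g(\cdot+\varepsilon e_d)\|_2^2.$$
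The set $\tilde A$ meets every vertical line in an interval, so the squared norm is at most $2\min\{\varepsilon,|\tilde A|\}$. This proves (8).

**Step 3: the information in the answers.** Fix the queries of one round. They split $X$ into at most $(k+1)^d$ nonempty cells $A$. The Kullback–Leibler divergence of the answers under $P_0$ from the answers under $P_\theta$ is at most
$$\sum_A\frac{\nu_\theta(A)^2}{4P_\theta(A)}.$$
By (8) and $P_\theta(A)\ge|\tilde A|/4$, its average over uniform $\theta\in\Omega$ is at most $Ck^d\varepsilon^{d+1}$.

For $k=1$ we can say more. Either the answer is constant on $X$, or both cells contain a vertex of the grid. In the second case $P_\theta(A)\ge2^{-d-1}$ for both cells, and (8) bounds the average by $C\varepsilon^{d+2}$.

Now apply the chain rule to the whole transcript, including the learner's randomness. The expectation over the queries is taken under $P_0$, so it does not depend on $\theta$. The average total divergence is at most $CTk^d\varepsilon^{d+1}$, and at most $CT\varepsilon^{d+2}$ if $k=1$. Choose $c_0$ so that the relevant bound is at most $1/8$. By Pinsker's inequality, for some $\theta\in\Omega$ the two transcripts are at total variation distance at most $1/4$.

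**Step 4: a slab that separates the distributions.** For this $\theta$, let
$$S:=\{x\in X:\ \varepsilon/4\le\ell_\theta(x/N)<3\varepsilon/4\}.$$
Rounding changes $\ell_\theta$ by at most $2/N\le\varepsilon/8$. Hence, inside the cube,
$$\{3\varepsilon/8\le\ell_\theta<5\varepsilon/8\}\subseteq\tilde S\subseteq\{0\le\ell_\theta<\varepsilon\}.$$
In particular $S$ contains no vertex, and both distributions give it mass at most $\varepsilon$. Moreover,
$$\Delta:=P_\theta(S)-P_0(S)=2^{-d-1}|\tilde S|\ge2^{-d-3}\varepsilon.$$

Suppose that the learner has error at most $\mathcal E$ under both distributions. The set $S$ is a difference of two nested halfspaces, and its empirical mass has standard deviation at most $\sqrt{\varepsilon/T}$. So the learner estimates the probability of $S$ with expected error at most $2\mathcal E+\sqrt{\varepsilon/T}$ in both cases.

By Step 3, these two expected errors sum to at least $\frac34\Delta$. Once $\varepsilon T$ is large enough, we have $2\sqrt{\varepsilon/T}\le\Delta/4$. Therefore $\mathcal E\ge\Delta/8\ge c\rho$. ∎

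## References

[ACT20] J. Acharya, C. Canonne, H. Tyagi. Inference under information constraints I: Lower bounds from chi-square contraction. *IEEE Transactions on Information Theory*, 2020.

[AK04] B. Awerbuch, R. Kleinberg. Adaptive routing with end-to-end feedback: Distributed learning and geometric approaches. *STOC*, 2004.

[Can99] E. Candès. Harmonic analysis of neural networks. *Applied and Computational Harmonic Analysis*, 1999.

[CCCFL21] N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, S. Leonardi. Bilateral trade: A regret minimization perspective. arXiv, 2021.

[Cla95] K. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *Journal of the ACM*, 1995.

[CLM26] M. Castiglioni, A. Lunghi, A. Marchesi. The sample complexity of uniform approximation for multi-dimensional CDFs and fixed-price mechanisms. arXiv:2602.10868, 2026.

[CW89] B. Chazelle, E. Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. *Discrete & Computational Geometry*, 1989.

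[DLS26] Y. Dai, T. Lin, A. Slivkins. The power of two choices in dynamic pricing: As good as full feedback, instance-wise. arXiv:2611.10345, 2026.

[Dud78] R. Dudley. Central limit theorems for empirical measures. *Annals of Probability*, 1978.

[GK13] E. Gautier, Y. Kitamura. Nonparametric estimation in random coefficients binary choice models. *Econometrica*, 2013.

[Ind06] P. Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. *Journal of the ACM*, 2006.

[KK07] R. Karp, R. Kleinberg. Noisy binary search and its applications. *SODA*, 2007.

[KL03] R. Kleinberg, T. Leighton. The value of knowing a demand curve: Bounds on regret for online posted-price auctions. *FOCS*, 2003.

[KLMZ17] D. Kane, S. Lovett, S. Moran, J. Zhang. Active classification with comparison queries. *FOCS*, 2017.

[MN21] M. Meister, S. Nietert. Learning with comparison feedback: Online estimation of sample statistics. arXiv:2101.04176, 2021.

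[OGKG23] P. Okoroafor, V. Gupta, R. Kleinberg, E. Goh. Non-stochastic CDF estimation using threshold queries. *SODA*, 2023. arXiv:2301.05682.
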